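\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\K}{{\mathsf K}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{primetheorem}{Theorem}

\title[Eigenvalue, bi-average degree, and colourings]%
  {The largest eigenvalue, bi-average degree, \\ and colourings of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Lev's maximum bi-average degree $\M(G)$ determines the largest eigenvalue of
a graph $G$ up to a logarithmic factor. We show that a variant of $\M(G)$,
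built from degree sequences, determines it up to a factor of $5$.

Our main result implies that $\M(G)$ can replace the maximum degree in
Johansson's colouring theorem. We prove that a triangle-free $d$-degenerate
graph of maximum degree $\Delta$ has correspondence chromatic number
  $$ \chi_c(G)\ll \frac{d}{\log(2+d/\log\Delta)}, $$
and that this is sharp for all $2\le d\le\Delta$. Such a bound was known for
ordinary colourings, with the number of vertices in place of $\Delta$. It
follows that $\chi_c(G)\ll\M(G)/\log\M(G)$. It also follows that the maximum
average degree determines $\chi_c(G)$ up to a constant factor, unless
$\Delta$ is nearly exponential in it.

Refinements are given for graphs with few triangles and for graphs with no
bound on the degrees.
\end{abstract}

\maketitle

\section{Background and summary of results: the largest eigenvalue}

Let $G$ be a finite simple graph with at least one edge. We write $V$ for its
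vertex set, $A$ for its adjacency matrix, $\lmax(G)$ for the largest
eigenvalue of $A$, and $\Delta(G)$ for the maximum degree. For $X,Y\seq V$,
let $e(X,Y)$ count the adjacent pairs in $X\times Y$, and let $d_X(v)$ count
the neighbours of $v$ in $X$. Logarithms are natural, norms are Euclidean,
and the constants implied by $\ll$ and $\gg$ are absolute.

The \emph{maximum average degree} and the \emph{maximum bi-average degree} of
$G$ are
  $$ \mad(G):=\max_{X}\frac{e(X,X)}{|X|} \quad\text{and}\quad
     \M(G):=\max_{X,Y}\frac{e(X,Y)}{\sqrt{|X||Y|}}, $$
where $X$ and $Y$ run over non-empty subsets of $V$. They satisfy
\begin{equation}\label{e:chain}
  \mad(G)\le\M(G)\le\lmax(G)\le\Delta(G)\le\M(G)^2;
\end{equation}
for the last inequality, take a single vertex and its neighbourhood.

Lev \cite{L1} studied $\M(G)$ with the aim of describing the largest
eigenvalue in terms of degrees. He proved that
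$\lmax(G)\le(\frac14\log|V|+1)\M(G)$ and showed that the ratio
$\lmax(G)/\M(G)$ is unbounded; see also \cite{L2}. Related estimates, all with
a logarithmic loss, are due to Kannan and Vinay \cite{KV}, Bollob\'as and
Nikiforov \cite{BN}, and Bilu and Linial \cite{BL}.

This leaves two questions. Can degrees in the bipartite graphs between $X$ and
$Y$ be used to determine $\lmax(G)$ up to a constant factor? And does $\M(G)$,
although it can be much smaller than $\lmax(G)$, still do the work of the
maximum degree?

The first question has a short answer. Let $d_{X,Y}\in\R^V$ be the vector
whose coordinate at $v$ is $d_X(v)$ if $v\in Y$, and $0$ otherwise. Put
  $$ \D(G):=\max_{X,Y\colon e(X,Y)>0}\frac{\|Ad_{X,Y}\|}{\|d_{X,Y}\|}. $$
The square of the denominator counts the walks $xyx'$, and the square of the
numerator counts the walks $xyvy'x'$, where $x,x'\in X$, $y,y'\in Y$, and
$v\in V$. For $X=Y=V$ the quotient is a known lower bound for the largest
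eigenvalue \cite{YLT}.

\begin{theorem}\label{t:eigen}
For every graph $G$ we have
  $$ \M(G)\le\D(G)\le\lmax(G)\le 5\,\D(G). $$
\end{theorem}

The second question is the main subject of the paper. We consider it for
colourings, where the largest eigenvalue has served as a substitute for the
maximum degree since Wilf's inequality $\chi(G)\le\lmax(G)+1$.

\section{Background and summary of results: colourings}

We work with the correspondence colourings of Dvo\v r\'ak and Postle
\cite{DP}. A \emph{$k$-cover} of $G$ consists of disjoint $k$-element sets
$L(v)$, $v\in V$, whose elements are called colours, and a graph on the set of
all colours. In this graph, the edges between $L(u)$ and $L(v)$ form a
matching if $u$ and $v$ are adjacent in $G$, and there are no other edges. A
\emph{colouring} of the cover is a choice of one colour from each set $L(v)$,
with no two chosen colours adjacent. The \emph{correspondence chromatic
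number} $\chi_c(G)$ is the least $k$ such that every $k$-cover has a
colouring. It is at least as large as the chromatic number and the list
chromatic number.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each
has at most $d$ earlier neighbours. Greedy colouring then gives
$\chi_c(G)\le d+1$. Every graph $G$ is $\mad(G)$-degenerate.

For triangle-free graphs, Johansson \cite{J} saved a logarithm: $O(\Delta/\log
\Delta)$ colours suffice, where $\Delta=\Delta(G)$. Molloy \cite{Mo} obtained
the leading constant $1$, and Bernshteyn \cite{B1,B2} extended both results to
$\chi_c$. One cannot simply replace $\Delta$ with the degeneracy here, since
the constructions of Tutte and Zykov give triangle-free $d$-degenerate graphs
of chromatic number $d+1$. For the \emph{fractional} chromatic number the
situation is better: Martinsson and Steiner \cite{MS} replaced $\Delta$ with
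$\lmax(G)$, and Martinsson \cite{Ma} replaced it, up to a constant factor,
with the degeneracy.

The earlier result closest to ours is due to Brada\v c, Fox, Steiner, Sudakov,
and Zhang \cite{BFSSZ}. For a small absolute constant $c>0$, they proved that
a triangle-free $d$-degenerate graph on $n\le2^{cd}$ vertices satisfies
  $$ \chi(G)\ll \frac d{\log(d/\log n)}. $$
As it depends on $n$, this estimate does not contain Johansson's theorem. Our
main result contains both, up to constant factors.

\begin{theorem}\label{t:main}
Let $d,\Delta\ge2$. If $G$ is a triangle-free $d$-degenerate graph of maximum
degree at most $\Delta$, then
  $$ \chi_c(G)\ll\frac{d}{\log(2+d/\log\Delta)}. $$
\end{theorem}

We show in Section~\ref{s:example} that, for all integers $2\le d\le\Delta$,
the complete bipartite graph $K_{d,\Delta}$ attains this bound up to a
constant factor.

By \eqref{e:chain}, we can apply the theorem with $d=\M(G)$ and
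$\Delta=\M(G)^2$.

\begin{corollary}\label{c:M}
If $G$ is triangle-free and $\M(G)\ge2$, then
  $$ \chi_c(G)\ll\frac{\M(G)}{\log\M(G)}. $$
\end{corollary}

A bound of this shape in terms of $\lmax(G)$ would not imply
Corollary~\ref{c:M}, because the ratio $\lmax(G)/\M(G)$ is unbounded.

Bernshteyn \cite{B1} showed that every graph of average degree $d\ge2$
satisfies $\chi_c(G)\gg d/\log d$; we recover this in \eqref{e:K-mad} and
Lemma~\ref{l:lower} below. Together with Theorem~\ref{t:main}, it determines
the order of $\chi_c(G)$ even for very irregular graphs.

\begin{corollary}\label{c:mad}
Let $0<\varepsilon<1$, and let $G$ be a triangle-free graph with
$d:=\mad(G)\ge2$. If $\Delta(G)\le\exp(d^{1-\varepsilon})$, then
  $$ \frac d{\log d}\ll\chi_c(G)\ll\frac{d}{\varepsilon\log d}. $$
\end{corollary}

As another application, recall the theorem of Kostochka and Thomason that
graphs with no $K_t$ minor are $O(t\sqrt{\log t})$-degenerate. If such a graph
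is triangle-free and has maximum degree at most $\exp(t^{1-\varepsilon})$,
then Theorem~\ref{t:main} gives $\chi_c(G)\ll t/(\varepsilon\sqrt{\log t})$.
For the ordinary chromatic number this was proved in \cite{BFSSZ} using the
graph minor structure theorem.

When the degrees are unrestricted, a different maximum over pairs of vertex
sets becomes relevant. For an integer $\delta\ge1$, call $(X,Y)$ a
\emph{$\delta$-pair} if $X$ and $Y$ are disjoint, $1\le|X|\le|Y|$, and every
vertex of $Y$ has at least $\delta$ neighbours in $X$. Let
  $$ \K(G):=\max\frac{\delta}{\log\big(2+\delta/\log(2|Y|/|X|)\big)}, $$
the maximum being taken over all $\delta$ and all $\delta$-pairs $(X,Y)$.

\begin{theorem}\label{t:two-sided}
If $G$ is triangle-free, then
  $$ \textstyle
     \frac1{12}\,\K(G)\le\chi_c(G)\ll\K(G)\sqrt{\log(\K(G)+2)}. $$
\end{theorem}

Greedy colouring gives the upper bound with the full logarithm in place of its
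square root. We have not been able to decide whether the square root can be
removed.

Theorems~\ref{t:main} and~\ref{t:two-sided} will be derived from two more
detailed statements. The first allows triangles. Up to constants, it extends
the theorem of Alon, Krivelevich, and Sudakov \cite{AKS} on sparse
neighbourhoods, as well as \cite[Theorem~1.2]{BFSSZ}, where again the number
of vertices stands in place of $\Delta$.

\renewcommand{\theprimetheorem}{\ref{t:main}$'$}
\begin{primetheorem}\label{p:main}
Let $d,f,\Delta\ge2$, and let $G$ be a graph of maximum degree at most
$\Delta$. Suppose that $V$ can be ordered so that the earlier neighbours of
each vertex number at most $d$ and span at most $d^2/f$ edges. Then
  $$ \chi_c(G)\ll\frac{d}{\log\min\{f,\,2+d/\log\Delta\}}. $$
\end{primetheorem}

Theorem~\ref{t:main} is the case where $f$ is large. The second statement
makes no assumption on the maximum degree.

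\renewcommand{\theprimetheorem}{\ref{t:two-sided}$'$}
\begin{primetheorem}\label{p:two-sided}
Let $d\ge2$, $r\ge0$, and $R\ge1$, and let $G$ be a triangle-free graph with
$\mad(G)\le d$. Suppose that for every $X\seq V$, at most $R|X|$ vertices have
more than $r$ neighbours in $X$. Then
  $$ \chi_c(G)\ll r+\frac{d}{\log(2+d/\log(dR))}. $$
\end{primetheorem}

We do not optimize the constants. In particular, we do not address the leading
constant in the conjecture of \cite{MS} that triangle-free graphs satisfy
$\chi(G)\le(1+o(1))\lmax(G)/\log\lmax(G)$. Our claims of sharpness concern
$\chi_c$ only.

In Section~\ref{s:lemmas} we prove Theorem~\ref{t:eigen}, state three lemmas,
and deduce the colouring upper bounds from them. The lemmas are proved in
Section~\ref{s:proofs}, and the lower bounds in Section~\ref{s:example}.

\section{Auxiliary Lemmas and Deduction of the Theorems}\label{s:lemmas}

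Theorem~\ref{t:eigen} needs no preparation. The idea is to use the
Perron--Frobenius eigenvector to sample a random set, whose degree sequence
then imitates a piece of that eigenvector.

\begin{proof}[Proof of Theorem \ref{t:eigen}]
Write $\lambda:=\lmax(G)$ and $\D:=\D(G)$. Clearly $\D\le\lambda$. The inner
product of $Ad_{X,Y}$ with the characteristic vector of $X$ equals
$\|d_{X,Y}\|^2$. Hence
  $$ \frac{\|Ad_{X,Y}\|}{\|d_{X,Y}\|}\ge\frac{\|d_{X,Y}\|}{\sqrt{|X|}}
       \ge\frac{e(X,Y)}{\sqrt{|X||Y|}}, $$
so that $\D\ge\M(G)\ge1$.

For the last inequality we may assume that $G$ is connected and $\lambda>1$.
Let $\xi$ be the positive unit eigenvector for $\lambda$. Then
$\xi_u\le\lambda\xi_v$ whenever $u$ and $v$ are adjacent. For integer $i$, let
  $$ V_i:=\{v\colon\lambda^i\le\xi_v<\lambda^{i+1}\}, $$
so that every edge lies within one of these sets or joins two consecutive
ones. Let $\xi^{(i)}$ be the restriction of $\xi$ to $V_{i-1}\cup V_i$, and
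let $s^{(i)}$ be the restriction of $A\xi^{(i)}$ to $V_i$, both extended by
zeros.

Form a random set $X\seq V_{i-1}\cup V_i$ by including each vertex $u$
independently with probability $\xi_u/\lambda^{i+1}$. The vector
$\eta:=\lambda^{i+1}d_{X,V_i}$ has mean $s^{(i)}$. For $v\in V_i$, the variance
of $\eta_v$ is at most $\lambda^{i+1}s^{(i)}_v\le\lambda\xi_vs^{(i)}_v$.Therefore
  $$ \|As^{(i)}\|^2\le\E\|A\eta\|^2\le\D^2\,\E\|\eta\|^2
       \le\D^2\big(\|s^{(i)}\|^2+\lambda\langle\xi,s^{(i)}\rangle\big). $$
Put $s:=\sum_is^{(i)}$; the summands have disjoint supports. We have
$\|s^{(i)}\|^2=\langle As^{(i)},\xi^{(i)}\rangle$ and
$\sum_i\|\xi^{(i)}\|^2=2$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:s}
  \|s\|^4\le2\sum_i\|As^{(i)}\|^2
         \le2\D^2\big(\|s\|^2+\lambda\langle\xi,s\rangle\big).
\end{equation}
Each edge $uv$ contributes $\xi_u\xi_v$ to $\langle\xi,s\rangle$ at least
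once. Thus $\lambda/2\le\langle\xi,s\rangle\le\|s\|$, and in particular
$\lambda\langle\xi,s\rangle\le2\|s\|^2$. Now \eqref{e:s} yields
$\|s\|^2\le6\D^2$, whence $\lambda^2\le4\|s\|^2\le24\D^2$.
\end{proof}

We turn to colourings. The vertices will be coloured one at a time, each
according to a distribution that depends on the earlier choices. The fate of a
vertex may thus depend on choices made arbitrarily far away, which prevents a
direct use of the Lov\'asz local lemma. However, we shall attach to each vertex
a number measuring its risk of failure, and a single step will increase only
the numbers of nearby vertices. Our first lemma shows that this is enough.

Let $\Gamma$ be a graph on a finite set $I$. For $p\in[0,\infty)^I$ and
$S\seq I$, put
  $$ Q_S(p):=\sum_{J}(-1)^{|J|}\prod_{j\in J}p_j, $$
where $J$ runs over the subsets of $S$ independent in $\Gamma$, including the
empty set. Call $p$ \emph{safe} if $Q_S(p)>0$ for every $S\seq I$. Taking
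$S=\{i\}$, we see that all coordinates of a safe vector are smaller than $1$.

\begin{lemma}\label{l:local}
Suppose that all degrees in $\Gamma$ are at most $D-1$.
\begin{itemize}
\item[i)] If $0\le p_i\le1/(4D)$ for all $i\in I$, then $p$ is safe.
\item[ii)] Let $p$ be safe, and let $T$ be a clique of $\Gamma$. Let $p^*$ be
  a random vector in $[0,\infty)^I$, taking finitely many values, such that
  $p^*_i=p_i$ for $i\notin T$ and $\E p^*_i\le p_i$ for $i\in T$. Then $p^*$
  is safe with positive probability.
\item[iii)] A safe vector remains safe if its coordinates are replaced with
  smaller non-negative numbers.
\end{itemize}
\end{lemma}

The polynomials $Q_S$ and part i) come from Shearer \cite{Sh}; see also Scott
and Sokal \cite{SS}. The idea of fixing variables one at a time while keeping
these polynomials positive appears in the work of Harvey, Srivastava, and
Vondr\'ak \cite{HSV}. What matters for us is that the distribution in ii) may
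depend in any way on previous steps.

The next lemma is the core of the paper. In an ordered graph whose edges are
labelled \emph{short} or \emph{long}, let $P(v)$ denote the set of earlier
vertices joined to $v$ by a short edge.

\begin{lemma}\label{l:colour}
Let $b\ge100$, $\Delta\ge2$, $d\ge b^7\log\Delta$, and $r\ge0$. Suppose that
$V$ is ordered and the edges of $G$ are labelled so that, for every $v\in V$:
\begin{itemize}
\item[a)] at most $\Delta$ short edges are incident with $v$;
\item[b)] $P(v)$ has at most $d$ elements and spans at most $d^2/b^4$ edges;
\item[c)] at most $r$ earlier vertices are joined to $v$ by a long edge, and
  each of them precedes every vertex of $P(v)$.
\end{itemize}
Then $\chi_c(G)\le k$ for every integer $k\ge\max\{32d/\log b,\,8r\}$.
\end{lemma}

The third lemma constructs such an ordering from information on densities.

\begin{lemma}\label{l:order}
Under the assumptions of Theorem~\ref{p:two-sided}, one can order $V$ and label
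the edges so that every vertex $v$ is incident with at most $256dR$ short
edges, satisfies $|P(v)|\le8d$, and has property c) of Lemma~\ref{l:colour}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{p:main}]
Let $h:=\min\{f,2+d/\log\Delta\}$. If $h\le2\cdot100^7$, the greedy bound
$\chi_c(G)\le d+1$ suffices. Otherwise let $b:=(h/2)^{1/7}$, so that
$b\ge100$, $d\ge b^7\log\Delta$, and $f\ge b^4$. Label all edges short and
apply Lemma~\ref{l:colour} with $r=0$. Since $\log b\gg\log h$, the result
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{p:two-sided}]
Let $\Delta:=256dR$ and $b:=(8d/\log\Delta)^{1/7}$. Since $dR\ge2$, we have
$\log\Delta\le9\log(dR)$, whence $d/\log(dR)\ll b^7$. If $b<100$, the greedy
bound again suffices. If $b\ge100$, take the ordering from Lemma~\ref{l:order}
and apply Lemma~\ref{l:colour} with $8d$ in place of $d$. The sets $P(v)$ span
no edges because $G$ is triangle-free, and $\log b\gg\log(2+d/\log(dR))$.
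\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two-sided}]
The lower bound is Lemma~\ref{l:lower} below. For the upper bound, write
$\K:=\K(G)$. The graph $G$ has a bipartite subgraph of minimum degree at least
$\delta:=\lceil\mad(G)/4\rceil$. Its two sides form a $\delta$-pair, so
\begin{equation}\label{e:K-mad}
  \K\ge\frac{\delta}{\log(2+\delta/\log2)}.
\end{equation}
Consequently $\mad(G)\ll\K\log(\K+2)$, and by the greedy bound we may assume
that $\K$ is large. Put
  $$ \tau:=\sqrt{\log\K},\qquad r:=\lfloor\K\tau\rfloor,\qquad d:=C\K\tau^2, $$
with an absolute constant $C\ge5$ chosen so that $\mad(G)\le d$.

Given a non-empty set $X\seq V$, let $Y$ consist of the vertices outside $X$
having more than $r$ neighbours in $X$. If $|Y|\ge|X|$, then $(X,Y)$ is an
$(r+1)$-pair. Writing $\ell:=\log(2|Y|/|X|)$, we then get
  $$ \log\big(2+(r+1)/\ell\big)\ge(r+1)/\K\ge\tau, $$
and so $\ell\le(r+1)/(e^\tau-2)\le4\K\tau e^{-\tau}$. Hence, whether or not
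$|Y|\ge|X|$, we have $|X|+|Y|\le R|X|$, where $R:=\exp(4\K\tau e^{-\tau})$.

For large $\K$ we have $\log(dR)\le5\K\tau e^{-\tau}$, and thus
$d/\log(dR)\ge e^\tau$. Theorem~\ref{p:two-sided} now gives
$\chi_c(G)\ll r+d/\tau\ll\K\tau$.
\end{proof}

\section{Proofs of Lemmas \ref{l:local}--\ref{l:order}}\label{s:proofs}

\begin{proof}[Proof of Lemma \ref{l:local}]
Let $N[i]$ be the closed neighbourhood of $i$ in $\Gamma$. For $i\in S$ we have
\begin{equation}\label{e:rec}
  Q_S=Q_{S\stm\{i\}}-p_i\,Q_{S\stm N[i]}.
\end{equation}

To prove i), we show by induction on $|S|$ that
$Q_S\ge(1-\frac1{2D})Q_{S\stm\{i\}}>0$ for all $i\in S$. The set $S\stm N[i]$
arises from $S\stm\{i\}$ by removing fewer than $D$ elements. The induction
hypothesis and Bernoulli's inequality therefore give
$Q_{S\stm\{i\}}\ge\frac12Q_{S\stm N[i]}>0$. By \eqref{e:rec},
$Q_S\ge(1-2p_i)Q_{S\stm\{i\}}$, which completes the induction.

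For ii), note that an independent set meets $T$ at most once, and that
$T\seq N[i]$ for $i\in T$. Hence
  $$ Q_I(p^*)=Q_{I\stm T}(p)-\sum_{i\in T}p^*_i\,Q_{I\stm N[i]}(p). $$
The right-hand side is affine and decreasing in the coordinates indexed by
$T$. It follows that $\E Q_I(p^*)\ge Q_I(p)>0$. Fix a value of $p^*$ which has
positive probability and satisfies $Q_I(p^*)>0$. Being affine on the segment
from $p$ to $p^*$, the function $Q_I$ is positive on this whole segment.

If $p^*$ is not safe, consider the first point of the segment at which some
$Q_S$ vanishes. At this point all the polynomials are non-negative, so
\eqref{e:rec} shows that their values do not increase as the index set grows.
This gives $0=Q_S\ge Q_I>0$, a contradiction.

Part iii) follows by applying ii) to one coordinate at a time, with $p^*$
deterministic.
\end{proof}

In the next proof the colours carry weights, which are set to zero or rescaled
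so as to preserve their expectations. These weights, their truncation, and the
use of entropy to control them go back to Johansson \cite{J}. Updating them
along a degeneracy ordering is the idea of Martinsson \cite{Ma}, also used in
\cite{BFSSZ}. We combine the weights into a single potential for each vertex,
to which Lemma~\ref{l:local} can be applied.

\begin{proof}[Proof of Lemma \ref{l:colour}]
Fix a $k$-cover of $G$ and write $\Lambda:=\log b$. The assumptions imply
\begin{equation}\label{e:params}
  d\le\frac{k\Lambda}{32},\qquad r\le\frac k8,\qquad k\ge4b,
     \qquad 4\le4\Lambda^2\le b.
\end{equation}
We colour the vertices in the given order. Every colour $z$ of an uncoloured
vertex carries a weight $w(z)$, initially $1$. Between steps, all weights lie
in $\{0\}\cup[1,b]$, and a colour adjacent to an already chosen colour has
weight $0$.

\medskip\noindent 1)\, \emph{The potential.}
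Let $v$ be uncoloured. A \emph{link} of $v$ is an edge $zy$ of the cover with
$z\in L(v)$ and $y\in L(u)$, where $u\in P(v)$ is uncoloured. Let $r_v$ be the
number of uncoloured earlier vertices joined to $v$ by a long edge. With the
convention $0\log0=0$, define
\begin{equation}\label{e:Phi}
  \Phi_v:=\sum_{z\in L(v)}w(z)\big(\Lambda-\log w(z)\big)
       -\frac4k\sum_{\text{links }zy}w(z)w(y)-\Lambda r_v.
\end{equation}
There are at most $kd$ links. By \eqref{e:params}, the initial value of
$\Phi_v$ therefore satisfies
\begin{equation}\label{e:Phi0}
  \Phi_v^0\ge k\Lambda-4d-\Lambda r\ge\tfrac34k\Lambda.
\end{equation}
We shall maintain the inequalities
\begin{equation}\label{e:goal}
  \Phi_v\ge\tfrac12k\Lambda\quad\text{for all uncoloured }v.
\end{equation}
Since positive weights are at least $1$, they imply that each uncoloured vertex
has total weight at least $k/2$.

\medskip\noindent 2)\, \emph{One step.}
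Assume \eqref{e:goal}, and let $x$ be the first uncoloured vertex. Choose
$\zeta\in L(x)$ at random, with probabilities proportional to the weights, and
assign it to $x$. As $w(\zeta)>0$, it is adjacent to no previously chosen
colour.

Call a colour $z\in L(v)$ \emph{exposed} if $x\in P(v)$ and $z$ has a
neighbour $y\in L(x)$. This neighbour is unique, and we call $z$ \emph{hit} if
$\zeta=y$. Let $q(z)$ be the probability that $z$ is hit, with $q(z)=0$ for
colours that are not exposed. For exposed $z$ we have
\begin{equation}\label{e:q}
  q(z)\le\frac{2w(y)}k\le\frac{2b}k\le\frac12.
\end{equation}

The update has two stages. In the first, each weight $w(z)$ is replaced with
  $$ w^*(z):=\begin{cases} 0 &\text{if $z$ is hit},\\
                           w(z)/(1-q(z)) &\text{otherwise},
             \end{cases} $$
and the links meeting $L(x)$ are discarded. Thus $\E w^*(z)=w(z)$. Denote by
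$\Phi^*_v$ the resulting value of \eqref{e:Phi}, computed with the old $r_v$.
In the second stage we update the numbers $r_v$, set to zero all weights
exceeding $b$, and set to zero the weights of all colours adjacent to $\zeta$.

The second stage does not decrease $\Phi_v$ for any uncoloured $v$. Indeed,
setting to zero a weight outside $L(v)$ can only increase $\Phi_v$. If
$z\in L(v)$ has weight greater than $b$, then all the terms of \eqref{e:Phi}
involving $z$ are non-positive, so removing them does no harm. Finally, suppose
that $xv$ is a long edge. By c), no vertex of $P(v)$ has been coloured yet, so
all weights in $L(v)$ are $0$ or $1$. At most one of them is set to zero. This
costs at most $\Lambda$, which is offset by the decrease of $r_v$.

Let $T_x$ be the set of vertices $v$ such that either $x\in P(v)$, or
$x\in P(u)$ for some $u\in P(v)$. For uncoloured $v\notin T_x$ we have
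$\Phi_v^*=\Phi_v$.

\medskip\noindent 3)\, \emph{The mean of $\Phi_v^*$.}
For $z\in L(v)$, the inequality $\log(1-q)\ge-2q$, valid for $0\le q\le1/2$,
gives
  $$ \E\,w^*(z)\big(\Lambda-\log w^*(z)\big)
       \ge w(z)\big(\Lambda-\log w(z)\big)-2q(z)w(z). $$
If $q(z)>0$, then $z$ has a link $zy$ with $y\in L(x)$, and
$2q(z)w(z)\le\frac4kw(z)w(y)$ by \eqref{e:q}. So the loss is covered by
discarding this link.

Now consider a link $zy$ with $y\in L(u)$ and $u\ne x$. If $q(z)=0$ or
$q(y)=0$, then $\E\,w^*(z)w^*(y)=w(z)w(y)$. Otherwise $x\in P(v)\cap P(u)$,
and
  $$ \E\,w^*(z)w^*(y)\le\frac{w(z)w(y)}{1-q(y)}\le w(z)w(y)+\frac{4b^3}k. $$
Let $t_x(v)$ be the number of $u\in P(v)$ with $x\in P(v)\cap P(u)$. Each such
$u$ accounts for at most $k$ links, and so
\begin{equation}\label{e:mean}
  \E\Phi^*_v\ge\Phi_v-\frac{16b^3}k\,t_x(v).
\end{equation}
Every pair $x,u$ counted here is an edge inside $P(v)$. Summing over the steps
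and using b) and \eqref{e:params}, we get
\begin{equation}\label{e:mean-sum}
  \sum_x\frac{16b^3}k\,t_x(v)\le\frac{16d^2}{bk}\le\frac{k\Lambda}{16}.
\end{equation}

\medskip\noindent 4)\, \emph{The fluctuations of $\Phi_v^*$.}
Evaluate the terms of $\Phi_v^*$ as if no colour were hit, that is, with the
weights $w(z)/(1-q(z))$, which lie in $\{0\}\cup[1,2b]$. Each of the $k$ terms
of the first sum then has absolute value at most $2b\Lambda$. Each of the at
most $kd$ link terms has absolute value at most $16b^2/k$. Let $J$ be the sum,
with signs, of those terms that involve a hit colour. Then $\Phi_v^*+J$ does
not depend on $\zeta$.

At most one colour of each vertex is hit. A colour of $v$ lies in at most $d$
links of $v$, and a colour of a vertex in $P(v)$ lies in at most one. Hence
\begin{equation}\label{e:J}
  |J|\le2b\Lambda+2d\cdot\frac{16b^2}k\le2b^2\Lambda.
\end{equation}
During the whole process, any given colour is exposed in at most $d$ steps, and
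in each of them it is hit with probability at most $2b/k$. So, whatever the
history, the expectations of $|J|$ in the successive steps add up to at most
  $$ k\cdot2b\Lambda\cdot d\cdot\frac{2b}k
      +kd\cdot\frac{16b^2}k\cdot2d\cdot\frac{2b}k
      =4b^2\Lambda d+\frac{64b^3d^2}k\le\frac{b^3\Lambda^2k}8. $$
Put $\theta:=b^{-6}$. Combining the last estimate with \eqref{e:J} and
\eqref{e:params} gives
\begin{equation}\label{e:var-sum}
  \theta\sum_x\Var J\le\frac{\Lambda^3k}{4b}\le\frac{k\Lambda}{16}.
\end{equation}

Let $c_x(v):=\frac{16b^3}k\,t_x(v)+\theta\Var J$. This number is determined
before $\zeta$ is chosen, and it vanishes for $v\notin T_x$. By \eqref{e:J} we
have $\theta|J-\E J|\le1$. Using \eqref{e:mean} and the inequality
$e^a\le1+a+a^2$ for $a\le1$, we obtain
\begin{equation}\label{e:mgf}
  \E\exp\big(\theta(\Phi_v-\Phi_v^*)\big)\le\exp\big(\theta c_x(v)\big).
\end{equation}

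\medskip\noindent 5)\, \emph{Choosing the colours.}
Let $C_v$ be the sum of the numbers $c_x(v)$ over the steps made so far. By
\eqref{e:mean-sum} and \eqref{e:var-sum}, we always have $C_v\le k\Lambda/8$.
Define $p_v:=0$ for coloured vertices, and
  $$ p_v:=\frac1{8\Delta^4}\exp\big(\theta(\Phi_v^0-\Phi_v-C_v)\big) $$
for uncoloured ones. If $v$ is uncoloured and $p_v<1$, then
  $$ \Phi_v^0-\Phi_v-C_v<b^6\log(8\Delta^4)\le7b^6\log\Delta
       \le\frac{7d}b\le\frac{k\Lambda}8, $$
and \eqref{e:Phi0} gives $\Phi_v\ge k\Lambda/2$. Thus \eqref{e:goal} holds as
long as all $p_v$ are smaller than $1$.

Let $\Gamma$ be the graph on $V$ in which two vertices are adjacent if they are
connected by a path of at most four short edges. By a), its degrees are at most
$2\Delta^4-1$. Every set $T_x$ is a clique of $\Gamma$. The initial vector $p$
is safe by Lemma~\ref{l:local}\,i).

Suppose that $p$ is safe just before $x$ is coloured. Then \eqref{e:goal}
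holds, so the step is well defined. Let $p^*$ be obtained from $p$ by replacing
$\Phi_v$ with $\Phi^*_v$ and $C_v$ with $C_v+c_x(v)$, for all $v\in T_x$. By
\eqref{e:mgf} we have $\E p^*_v\le p_v$. Lemma~\ref{l:local}\,ii) supplies a
colour $\zeta$ of positive weight for which $p^*$ is safe, and we assign this
colour to $x$. Performing the second stage and setting $p_x:=0$ increases no
coordinate, so the new vector is safe by Lemma~\ref{l:local}\,iii).

By induction, the process continues until every vertex is coloured.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:order}]
Choose an integer $g$ with $8R\le2^g<16R$, and put
$\Delta:=2^{g+4}d\le256dR$. We assign levels to the vertices, starting with all
levels equal to $0$. As long as some vertex, of level $i$ say, has
\begin{itemize}
\item more than $8d$ neighbours of level at least $i$, or
\item more than $r$ neighbours of level at least $i+g$, or
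\item more than $\Delta$ neighbours of level at least $i-g$,
\end{itemize}
we raise its level by one.

We claim that this procedure stops. At any given moment, let $V_i$ be the set
of vertices of level at least $i$, so that $V_i=V$ for $i\le0$. Put
$Z:=\sum_{i\ge0}2^i|V_i|$. For $i\ge0$, every vertex of $V_{i+1}$ was once
raised from level $i$. Levels never decrease, so this vertex still has more
than $8d$ neighbours in $V_i$, or more than $r$ in $V_{i+g}$, or more than
$\Delta$ in $V_{i-g}$. The graphs induced on $V_i$ and $V_{i-g}$ contain
$V_{i+1}$ and have average degree at most $d$. Hence
  $$ |V_{i+1}|\le\frac18|V_i|+R|V_{i+g}|+\frac d\Delta|V_{i-g}|. $$
Multiply by $2^{i+1}$ and sum over $i\ge0$. Since
$\sum_{i\ge0}2^i|V_{i-g}|\le2^g(|V|+Z)\le2^{g+1}Z$, we get
  $$ Z-|V|\le\frac Z4+\frac{2R}{2^g}\,Z+\frac{2^{g+2}d}\Delta\,Z
          \le\frac34\,Z. $$
So $Z\le4|V|$ at all times. Each raise increases the integer $Z$, and the claim
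follows.

Order the vertices by decreasing final level, breaking ties arbitrarily. Label
an edge long if the levels of its ends differ by at least $g$, and short
otherwise. No vertex satisfies any of the three conditions above. In turn,
these give $|P(v)|\le8d$, at most $r$ earlier vertices joined to $v$ by long
edges, and at most $\Delta$ short edges at $v$. Finally, an earlier vertex
joined to $v$ by a long edge has a higher level than every vertex of $P(v)$,
and so precedes them all.
\end{proof}

\section{Covers with no colouring}\label{s:example}

It remains to prove the lower bounds. We use a random cover, as was done by
Bernshteyn \cite{B1} for graphs of given average degree, and by Cambie and Kang
\cite{CK} for unbalanced complete bipartite graphs. Triangles play no role
here.

\begin{lemma}\label{l:lower}
For every graph $G$ we have $\chi_c(G)\ge\K(G)/12$.
\end{lemma}

\begin{proof}
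Let $(X,Y)$ be a $\delta$-pair, and write
  $$ \ell:=\log(2|Y|/|X|)\quad\text{and}\quad\Lambda:=\log(2+\delta/\ell). $$
Given a positive integer $k\le\delta/(12\Lambda)$, we find a $k$-cover with no
colouring.

For each $y\in Y$, select $\delta$ edges from $y$ to $X$. Place independent,
uniformly random perfect matchings over the selected edges, and empty matchings
over all other edges. Fix a choice of colours on $X$. The colours that it
forbids at $y\in Y$ are $\delta$ independent uniform samples from $L(y)$, and
the samples for different $y$ are independent. Let $\pi$ be the probability
that $\delta$ such samples exhaust a $k$-element set. The expected number of
choices on $X$ which extend to $Y$ is $k^{|X|}(1-\pi)^{|Y|}$, and it suffices
to show that this is smaller than $1$.

\medskip\noindent 1)\,
Let $\ell\le\sqrt\delta$. Then $\Lambda\ge\frac12\log\delta$, and so
$\delta/k\ge6\log\delta>2\log k$. By the union bound,
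$1-\pi\le ke^{-\delta/k}<1/k$. This is enough, since $|Y|\ge|X|$.

\medskip\noindent 2)\,
Let $\ell>\sqrt\delta$, and put $t:=\delta/(2k)$, so that $t\ge6\Lambda\ge4$.
If the number $N$ of samples is Poisson with mean $\delta/2$, then the set is
exhausted with probability
  $$ (1-e^{-t})^k\ge\exp(-2ke^{-t}). $$
The probability that $N>\delta$ is at most
  $$ 2^{-\delta}\,\E2^N\le e^{-\delta/6}=e^{-kt/3}
       \le\tfrac12\exp(-2ke^{-t}). $$
Therefore $\pi\ge\frac12\exp(-2ke^{-t})$. As $e^{-t}\le e^{-\Lambda}\le
\ell/\delta$ and $2k/\delta\le1/4$, we have $\pi\ge\frac12e^{-\ell/4}$. Using
$\ell>\sqrt\delta\ge\sqrt{8k}$, we conclude that
  $$ \pi\,\frac{|Y|}{|X|}\ge\tfrac14e^{3\ell/4}\ge\tfrac14e^{2\sqrt k}
       >\log k. $$
Thus $k^{|X|}(1-\pi)^{|Y|}\le k^{|X|}e^{-\pi|Y|}<1$.
\end{proof}

Finally, let $2\le d\le\Delta$ be integers. The graph $K_{d,\Delta}$ is
triangle-free and $d$-degenerate, and has maximum degree $\Delta$. Its two
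sides form a $d$-pair, so Lemma~\ref{l:lower} gives
  $$ \chi_c(K_{d,\Delta})
       \ge\frac{d}{12\log\big(2+d/\log(2\Delta/d)\big)}. $$
If $\Delta\ge d^2$, then $\log(2\Delta/d)\ge\frac12\log\Delta$. If
$\Delta<d^2$, then both $\log(2+d/\log(2\Delta/d))$ and $\log(2+d/\log\Delta)$
have the order of $\log d$. In either case
  $$ \chi_c(K_{d,\Delta})\gg\frac{d}{\log(2+d/\log\Delta)}, $$
so Theorem~\ref{t:main} is sharp throughout the range $2\le d\le\Delta$.

\end{document}
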